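\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Random stars and the VC-dimension of pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a set of vertices in an $(n,d,\lambda)$-graph with $d=o(n)$, and let $\mathcal{H}(U)$ consist of the indicator functions of the neighborhoods in the subgraph induced by $U$. Pham, Senger, Tait, and Thu-Huyen proved that $\mathcal{H}(U)$ has VC-dimension at least $3$ if $|U|\ge C\max\{\lambda^{2/3}(n/d)^2,\lambda(n/d)^{13/7}\}$ and $U$ satisfies an additional adjacency condition. We give a short proof that uses the expander mixing lemma, one double count, and a union bound. The proof does not need the adjacency condition, and for every fixed $k\ge2$ it gives VC-dimension at least $k$ once $|U|\ge C_k\lambda(n/d)^{k/2}$. For $k\geq 3$ this is best possible up to the value of $C_k$.
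\end{abstract}

\section{Introduction}

This paper is about how large a set of vertices in a pseudo-random graph must be before its neighborhoods shatter a set of a given size. We first recall the terminology.

\begin{definition}
A family $\mathcal{H}$ of functions from $U$ to $\{0,1\}$ shatters a set $X\subset U$ if each function $X\to\{0,1\}$ extends to a member of $\mathcal{H}$. The VC-dimension of $\mathcal{H}$ is the largest size of a set that it shatters.
\end{definition}

\begin{definition}
For $d,\lambda>0$, an $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. Loops are allowed, and a loop adds one to the degree.
\end{definition}

We write $u\sim v$ when $u$ and $v$ are adjacent. Given a vertex set $U$ and $v\in U$, let $h_v\colon U\to\{0,1\}$ be the indicator function of $N(v):=\{u\in U\colon u\sim v\}$, and put
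\[\mathcal{H}(U):=\{h_v\colon v\in U\}.\]
The VC-dimension of this family was studied for the distance graph in $\mathbb{F}_q^2$ by Fitzpatrick, Iosevich, McDonald, and Wyman \cite{FIMW}, and for the dot-product graph in $\mathbb{F}_q^3$ by Iosevich, McDonald, and Sun \cite{IMS}. Pham, Senger, Tait, and Thu-Huyen then considered general $(n,d,\lambda)$-graphs. Their main theorem is the following.

\begin{theorem}[Theorem 1.5 in \cite{PSTT}]\label{old}
There is an absolute constant $C$ for which the following holds. Suppose that $U$ is a vertex set in an $(n,d,\lambda)$-graph with $d=o(n)$, and that
\begin{enumerate}
\item\label{condition} for any three vertices $v_1,v_2,v_3\in U$ there are $u_1,u_2,u_3\in U$ with $u_i\sim v_j$ exactly when $i=j$;
\item $|U|\ge C\max\left\{\lambda^{2/3}(n/d)^2,\ \lambda(n/d)^{13/7}\right\}$.
\end{enumerate}
Then $\mathcal{H}(U)$ has VC-dimension at least $3$.
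\end{theorem}

Our purpose is to give a short proof of Theorem \ref{old}. The argument yields a stronger statement with no extra work.

\begin{theorem}\label{main}
Let $k\ge2$ be an integer, and let $U$ be a vertex set in an $(n,d,\lambda)$-graph. If
\[\frac dn<\frac1{k2^k}\qquad\text{and}\qquad |U|\ge k2^k\,\lambda\left(\frac{2n}{d}\right)^{k/2},\]
then $\mathcal{H}(U)$ has VC-dimension at least $k$.
\end{theorem}

For $k=3$ it suffices that $d<n/24$ and $|U|\ge68\lambda(n/d)^{3/2}$. Since $3/2<13/7$, Theorem \ref{old} follows with $C=68$, and neither condition \ref{condition} nor the term $\lambda^{2/3}(n/d)^2$ is used. For $k=2$ we recover \cite[Theorem 1.4]{PSTT}, which gives dimension at least $2$ when $d=o(n)$ and $\lambda n/d=o(|U|)$. Removing condition \ref{condition} and reaching dimensions beyond $3$ were both posed as problems in \cite{PSTT}. The size hypothesis can be weakened by at most a constant factor.

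\begin{proposition}\label{sharp}
For each $k\ge3$ there are $(n,d,\lambda)$-graphs, with $d/n$ arbitrarily small, whose vertex set $V$ satisfies $|V|\ge\lambda(n/d)^{k/2}$ while $\mathcal{H}(V)$ has VC-dimension less than $k$.
\end{proposition}

The idea of our proof is to shatter the leaves of a uniformly random star, and to choose the vertices that witness the shattering at random as well. The required edges are then present by construction, and the probability of each forbidden edge is an average of edge densities, which the expander mixing lemma controls.

Let us compare this with earlier arguments. The proof in \cite{PSTT} discards vertices of atypical degree and estimates five configurations on five to seven vertices, using path counts, cycle counts, and a tensor version of the mixing lemma. It then rules out the unwanted edges and coincidences in turn.

The closest work to ours is that of McDonald Bakas, Diallo, and McDonald \cite{BDM}, who treat the distance graph in $\mathbb{F}_q^t$. For that graph they already obtain the exponent given by Theorem \ref{main}, and their argument for $k<t$ is largely spectral. Like Ascoli et al.\ \cite{Ascoli} before them, they look for the shattered set among the leaves of a star. They regularize the degrees twice, count affinely independent stars, and bound the number of vertices with many neighbors in a given set. They then count the stars that fail, in two cases according to the size of a common neighborhood. Our simplification is to replace these steps by the random choice of witnesses and a single weighted count, Lemma \ref{weights}, which holds in every graph. No vertices are discarded and there are no cases.

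Sampling inside a random neighborhood, so that tuples with few common neighbors are rarely seen, is the principle of dependent random choice \cite{FS}. See \cite{HMST} for its use in finding induced bipartite subgraphs, and \cite{FNP} for related results in pseudo-random host graphs. A different link between edge counts and VC-dimension, through Haussler's packing lemma, appears in \cite{FPSSZ}. We use no result from these papers.

\subsection{Applications}

Let $t\ge2$. The dot-product graph has vertex set $\mathbb{F}_q^t\setminus\{0\}$, with $x\sim y$ when $x\cdot y=1$. For odd $q$, the distance graph has vertex set $\mathbb{F}_q^t$, with $x\sim y$ when $(x-y)\cdot(x-y)=1$. Substituting their parameters into Theorem \ref{main} gives the following.

\begin{theorem}\label{app1}
Let $2\le k\le t$ and $q>k2^{k+1}$. If $U$ is a vertex set in the dot-product graph or the distance graph and $|U|\ge 2k4^kq^{\frac{t+k-1}{2}}$, then $\mathcal{H}(U)$ has VC-dimension at least $k$.
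\end{theorem}

For $k=3$ the exponent is $\frac{t+2}{2}$, compared with $\max\{\frac{7t+19}{14},t-1\}$ in \cite[Theorems 1.7 and 1.9]{PSTT}. For the distance graph, \cite{BDM} gives the exponent $\frac{t+k-1}{2}$ when $3\le k<t$, and lowers it to $t-1$ when $k=t$ by bounding the number of common neighbors of two points. The same input fits into our proof and gives the counterpart for dot products.

\begin{theorem}\label{app2}
Let $t\ge3$. If $U$ is a vertex set in the dot-product graph and $|U|\ge t4^tq^{t-1}$, then $\mathcal{H}(U)$ has VC-dimension exactly $t$. There is a set of $q^{t-1}-1$ vertices for which the dimension is less than $t$.
\end{theorem}

This lowers the exponent $t-\frac1{t-1}$ of \cite{Ascoli}. For $t=3$, it was asked in \cite{PSTT} whether the exponent $5/2$ is best possible. Theorem \ref{app2} shows that the correct exponent is $2$.

\subsection{Open questions}

Although Theorem \ref{main} has the right order for general graphs, we do not know the correct exponent in Theorem \ref{app1} for $3\le k<t$. Also, Theorem \ref{main} says nothing about dimension $t+1$ in the distance graph. In particular, it does not improve the exponent $15/8$ obtained for the plane in \cite{FIMW}.

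\subsection{Structure}

Section \ref{tools} recalls the expander mixing lemma and Section \ref{counting} gives two counts of stars. Theorems \ref{old} and \ref{main} are proved in Section \ref{mainproof}. The remaining statements, on which the main proof does not depend, are proved in Section \ref{applications}. Throughout we write
\[p=d/n,\qquad m=|U|,\qquad [k]=\{1,\dots,k\}.\]

\section{Tools}\label{tools}

Pseudo-randomness enters only through the expander mixing lemma (see \cite{AC}), whose standard proof we include. For vertex sets $S$ and $T$, which may overlap, let $e(S,T)$ be the number of pairs $(u,v)\in S\times T$ with $u\sim v$.

\begin{lemma}\label{mixing}
Any two vertex sets $S,T$ in an $(n,d,\lambda)$-graph satisfy
\[\big|e(S,T)-p|S||T|\big|\le\lambda\sqrt{|S||T|}.\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and $J$ the all-ones matrix. The symmetric matrix $A-pJ$ sends the constant vectors to zero and agrees with $A$ on their orthogonal complement, so its operator norm is at most $\lambda$. The left side of the inequality equals $|\langle 1_S,(A-pJ)1_T\rangle|$.
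\end{proof}

\section{Counting stars}\label{counting}

A \emph{$k$-star} is a tuple $(z,x_1,\dots,x_k)\in U^{k+1}$ with $z\sim x_i$ for every $i$. Its entries need not be distinct. We call $z$ the center and the $x_i$ the leaves. The number of $k$-stars is
\[K_k:=\sum_{z\in U}|N(z)|^k.\]

\begin{lemma}\label{stars}
If $U$ is a vertex set in an $(n,d,\lambda)$-graph and $m\ge2\lambda/p$, then $K_k\ge m(pm/2)^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{mixing}, the average of $|N(z)|$ over $z\in U$ is $e(U,U)/m\ge pm-\lambda\ge pm/2$. The claim follows by convexity.
\end{proof}

Given a $k$-star and a set $I\subset[k]$, let
\[T_I:=\{y\in U\colon y\sim x_i\text{ for all }i\in I\},\]
so that $T_\emptyset=U$. The set $T_I$ depends only on the leaves indexed by $I$, and it always contains the center.

\begin{lemma}\label{weights}
For every proper subset $I$ of $[k]$,
\[\sum_{k\text{-stars}}\frac1{|N(z)||T_I|}\le m^{k-1}.\]
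\end{lemma}

\begin{proof}
Take $j\in[k]\setminus I$, and fix the leaves other than $x_j$ in one of $m^{k-1}$ ways. This determines $T_I$. There are now at most $|T_I|$ choices for $z$, and for each of them $|N(z)|$ choices for $x_j$. The resulting stars therefore contribute at most $1$ to the sum.
\end{proof}

\section{Proof of Theorems \ref{old} and \ref{main}}\label{mainproof}

We saw in the introduction that Theorem \ref{old} follows from the case $k=3$ of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Since $k\ge2$, we have $m\ge2\lambda/p$, so Lemma \ref{stars} applies. Choose a $k$-star $(z,x_1,\dots,x_k)$ uniformly at random. Then, for each $I\subset[k]$, choose $y_I$ uniformly at random from $T_I$. By construction, $x_i\sim y_I$ whenever $i\in I$.

Fix $I$ and $j\in[k]\setminus I$. Conditioned on $z$ and $(x_i)_{i\in I}$, the pair $(x_j,y_I)$ is uniform on $N(z)\times T_I$. By Lemma \ref{mixing} and the Cauchy-Schwarz inequality,
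\[\mathbb{P}(x_j\sim y_I)=\mathbb{E}\,\frac{e(N(z),T_I)}{|N(z)||T_I|}\le p+\lambda\left(\mathbb{E}\,\frac1{|N(z)||T_I|}\right)^{1/2}.\]
By Lemmas \ref{weights} and \ref{stars}, the last expectation is at most $m^{k-1}/K_k\le(2/p)^k/m^2$. The two hypotheses now give
\[\mathbb{P}(x_j\sim y_I)\le p+\frac\lambda m\left(\frac2p\right)^{k/2}<\frac1{k2^{k-1}}.\]
There are $k2^{k-1}$ pairs $(I,j)$ with $j\notin I$. By the union bound, there is an outcome in which, for all $I$ and $j$, we have $x_j\sim y_I$ if and only if $j\in I$. In this outcome the leaves are distinct, because $y_{\{i\}}$ is adjacent to $x_i$ and not to $x_j$ for $j\ne i$. Hence the functions $h_{y_I}$ shatter the $k$-element set $\{x_1,\dots,x_k\}$.
\end{proof}

\begin{remark}
The definition of VC-dimension in \cite{BDM} also requires that no $y_I$ equal any $x_j$. In a graph without loops, the proof gives this too if $\lambda$ is replaced by $\lambda+1$ in the size hypothesis. Indeed, $y_I\ne x_j$ is automatic for $j\in I$. For $j\notin I$, at most $\sqrt{|N(z)||T_I|}$ pairs in $N(z)\times T_I$ have equal entries, and we count these along with the edges.
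\end{remark}

\section{Proofs of Proposition \ref{sharp} and Theorems \ref{app1} and \ref{app2}}\label{applications}

We need a few standard facts about the dot-product graph.

\begin{lemma}\label{dot}
The dot-product graph in $\mathbb{F}_q^t$ is a $(q^t-1,\,q^{t-1},\,q^{\frac{t-1}2})$-graph in which two distinct vertices have at most $q^{t-2}$ common neighbors. For any vertex set $U$, every set shattered by $\mathcal{H}(U)$ is linearly independent.
\end{lemma}

\begin{proof}
Each vertex has $q^{t-1}$ neighbors. Two distinct vertices have no common neighbor if they are proportional, and $q^{t-2}$ otherwise. Thus $A^2=q^{t-1}\mathrm{Id}+q^{t-2}(J-L)$, where $L$ is the indicator matrix of proportionality. The matrix $L$ is block diagonal with all-ones blocks, so it is positive semidefinite. Hence $\|Af\|_2^2\le q^{t-1}\|f\|_2^2$ whenever $f$ is orthogonal to the constants.

Suppose that $\{x_1,\dots,x_k\}$ is shattered and $x_k=\sum_{i<k}a_ix_i$. Taking the dot product with a common neighbor of all $k$ points gives $\sum_{i<k}a_i=1$. Then every common neighbor of $x_1,\dots,x_{k-1}$ is adjacent to $x_k$, a contradiction.
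\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take the dot-product graph in $\mathbb{F}_q^{k-1}$, for which $d/n\to0$ as $q\to\infty$. By Lemma \ref{dot}, no $k$ vertices are shattered. Since $n/d\le q$, we have
\[\lambda(n/d)^{k/2}\le q^{\frac{k-2}2}\cdot q^{\frac{k-2}2}\cdot\frac nd=n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{app1}]
The distance graph is a $(q^t,d,2q^{\frac{t-1}2})$-graph with $|d-q^{t-1}|\le q^{\frac{t-1}2}$, see \cite{MMST}. Together with Lemma \ref{dot}, this shows that both graphs have $\frac1{2q}\le p\le\frac2q$ and $\lambda\le2q^{\frac{t-1}2}$. So $p<1/(k2^k)$ and $k2^k\lambda(2/p)^{k/2}\le2k4^kq^{\frac{t+k-1}2}$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app2}]
By Lemma \ref{dot}, the VC-dimension is at most the dimension of the span of $U$. This gives the upper bound $t$, and the nonzero vectors of a hyperplane through the origin give the example.

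For the lower bound, note that $p\ge1/q$ and $t\ge3$, so $m\ge2q^{\frac{t+1}2}\ge2\lambda/p$ and Lemma \ref{stars} applies. Choose $z\in U$ with probability $|N(z)|^{t-1}/K_{t-1}$. Then choose $x_1,\dots,x_t$ independently and uniformly from $N(z)$, and choose $y_I$ uniformly from $T_I$ for each $I\subset[t]$.

Fix $I$ and $j\in[t]\setminus I$. Every vertex other than $z$ has at most $q^{t-2}$ neighbors in $N(z)$, so $e(N(z),T_I)\le|N(z)|+q^{t-2}|T_I|$. Conditioning as in Section \ref{mainproof}, we obtain
\[\mathbb{P}(x_j\sim y_I)\le\mathbb{E}\,\frac1{|T_I|}+q^{t-2}\,\mathbb{E}\,\frac1{|N(z)|}.\]
Deleting $x_j$ leaves a uniformly random $(t-1)$-star, and each choice of its leaves admits at most $|T_I|$ centers. Also, Chebyshev's sum inequality gives $K_1K_{t-2}\le mK_{t-1}$. Hence, by Lemma \ref{stars},
\[\mathbb{E}\,\frac1{|T_I|}\le\frac{m^{t-1}}{K_{t-1}}\le\frac{(2q)^{t-1}}m\qquad\text{and}\qquad\mathbb{E}\,\frac1{|N(z)|}=\frac{K_{t-2}}{K_{t-1}}\le\frac m{K_1}\le\frac{2q}m.\]
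It follows that $\mathbb{P}(x_j\sim y_I)\le2^tq^{t-1}/m\le1/(t2^t)$. As in Section \ref{mainproof}, the union bound over the $t2^{t-1}$ pairs $(I,j)$ yields a shattered set of size $t$.
\end{proof}

\end{document}
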